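\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ind}[1]{\mathbf 1[#1]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\FJ}{\mathrm{FJ}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inf}{Inf}

\title{An Inverse-Linear Gain over Optimal Rounding\\
for Max-$q$-Cut at Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the Unique Games Conjecture, the best approximation ratio for
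Max-$q$-Cut is a constant $\alpha_q$ determined by partitions of Gaussian
space. For $q=2$, graphs of degree at most $d$ admit a better ratio, and the
optimal gain is $\widetilde\Theta(1/d)$~\cite{BGHKLMM26}. The proof works
with an explicit optimal rounding. For general $q$, neither the optimal
rounding nor the value of $\alpha_q$ is known.

We show that for every fixed $q\ge3$ and $d$, weighted Max-$q$-Cut on graphs
of degree at most $d$ has a randomized polynomial-time algorithm with ratio
$\alpha_q+\Omega(1/d)$. The algorithm shifts one Gaussian score at each vertex
by a statistic that is even in the residual scores of its neighbors. This
extends a radial comparison introduced for Max 2-SAT in~\cite{Gho26}. To
apply it without knowing the optimal partition, we prove that one exists and
that the votes on its boundary cannot all be odd functions. We also show that
the ratio $\alpha_q+d^{-1+\zeta_q+o(1)}$ is Unique-Games-hard, where
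$\zeta_q=1/((q-1)^2+1)$. The optimal gain thus decays polynomially faster
than $d^{-1/2}$, and the exponent of our algorithm is within $O(1/q^2)$ of
the best possible.
\end{abstract}

\tableofcontents

\section{Introduction}

An instance of Max-$q$-Cut is a graph with positive edge weights. We give each
vertex one of $q$ colors, and an edge is cut if its endpoints get different
colors. Let $\opt$ be the largest weight cut by a coloring. Throughout,
$q\ge3$ is fixed and constants may depend on it.

Frieze and Jerrum~\cite{FJ97} relax the problem to a semidefinite program
(SDP) with a unit vector for each vertex. They project this vector on $q$
independent Gaussian vectors and choose the color with the largest score. Call
the resulting ratio $\alpha_q^{\FJ}$. More generally, one can compute any
number of scores and read off the color from any partition of the score space.
Let $\alpha_q$ be the supremum of the ratios obtained this way. Under the
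Unique Games Conjecture (UGC), $\alpha_q$ is the approximation threshold of
Max-$q$-Cut~\cite{Rag08,IM12}. The Standard Simplex Conjecture of~\cite{IM12}
predicts that $\alpha_q=\alpha_q^{\FJ}$. Heilman~\cite{Hei26} recently proved
this equality for $q=3$, where $\alpha_3\simeq0.836008$. It is open in general.

Does the threshold move when degrees are bounded? Ghoshal, Huang, Lee,
Makarychev and Makarychev~\cite{GHLM26} ask, for a general constraint
satisfaction problem with optimal ratio $\alpha$, whether degree $d$ allows a
ratio $\alpha+\epsilon_d$ with $\epsilon_d>0$. They identify the main
obstacle: existing arguments need an explicit understanding of the worst case,
which is available for few problems. Our first result answers their question
for Max-$q$-Cut, whatever the optimal rounding turns out to be.

\begin{theorem}[Gain over the optimal ratio]\label{thm:main}
For every $q\ge3$ there is $c_q>0$ with the following property. For every fixed
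$d\ge1$, a randomized polynomial-time algorithm cuts expected weight at least
$(\alpha_q+c_q/d)\opt$ on every weighted graph of maximum degree at most $d$.
The same holds for unweighted graphs with no isolated vertices and average
degree at most $d$.
\end{theorem}

Theorem~\ref{thm:main} assumes no conjecture. Its proof is not effective: it
gives no numerical value for $c_q$, and the algorithm stores a finite table
that depends on $q$ and $d$. For Frieze--Jerrum rounding the update is explicit
and needs no table.

\begin{theorem}[Gain over Frieze--Jerrum rounding]\label{thm:fj}
For every $q\ge3$, a single randomized polynomial-time algorithm attains
expected ratio $\alpha_q^{\FJ}+\Omega(1/d)$ on both classes of graphs in
Theorem~\ref{thm:main}, simultaneously for all $d$.
\end{theorem}

Running times treat a real arithmetic operation, a square root and a Gaussian
sample as one step each. Our last result limits the possible gain.

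\begin{theorem}[Hardness]\label{thm:hard}
Assume UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Let $q\ge3$,
$\varepsilon>0$ and $\zeta_q=1/((q-1)^2+1)$. For all sufficiently large $d$, no
randomized polynomial-time algorithm attains expected ratio
$\alpha_q+d^{-1+\zeta_q+\varepsilon}$ on simple unweighted graphs of maximum
degree at most $d$.
\end{theorem}

A proof of UGC has been announced~\cite{Ope26}, but we keep it as a hypothesis.
The exponents in Theorems~\ref{thm:main} and~\ref{thm:hard} differ by
$\zeta_q$, which is $1/5$, $1/10$ and $1/17$ for $q=3,4,5$. We do not close
this gap.

\subsection{Prior Work and Comparison of Guarantees}

The first degree-dependent gain for Max-Cut was $\Omega(1/d^4)$~\cite{FKL02}.
After an improvement to $\widetilde\Omega(1/d^2)$~\cite{HK23}, Buhai et
al.~\cite{BGHKLMM26} obtained $\Omega(1/(d\log d))$ and proved hardness at
$O(\log^2d/d)$. For Max 2-SAT, the gain $\widetilde\Omega(1/d^2)$
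of~\cite{GHLM26} was raised to $\Omega(1/d)$ by Ghosh~\cite{Gho26}. These
papers all treat Boolean variables rounded at a threshold.

For $q\ge3$, the ratio of Frieze--Jerrum rounding is analyzed
in~\cite{FJ97,dKPW04,GM26}. Apte et al.~\cite{AKFMBS26} study the fraction of
edges cut by local algorithms under a girth assumption. We know of no earlier
gain over $\alpha_q$ that holds for all graphs of a given large degree. The
degree reduction of Trevisan~\cite{Tre01} gives hardness at
$\alpha_q+O(d^{-1/2})$. Table~\ref{tab} compares the bounds.

\begin{table}[htbp]
\centering\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lcc@{}}
\hline
Setting & Cited work & This paper\\ \hline
Max-3-Cut, algorithm & $\alpha_3$ \cite{FJ97,dKPW04,Hei26}
 & $\alpha_3+\Omega(d^{-1})$\\
Max-3-Cut, hardness & $\alpha_3+O(d^{-1/2})$ \cite{Tre01,Hei26}
 & $\alpha_3+d^{-4/5+o(1)}$\\
Max-$q$-Cut, algorithm & $\alpha_q-\varepsilon$ \cite{Rag08,IM12}
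 & $\alpha_q+\Omega(d^{-1})$\\
Max-$q$-Cut, hardness & $\alpha_q+O(d^{-1/2})$ \cite{Tre01,Rag08}
 & $\alpha_q+d^{-1+\zeta_q+o(1)}$\\ \hline
\end{tabular}
\caption{Approximation ratios at maximum degree $d$. Hardness assumes UGC.}
\label{tab}
\end{table}

\subsection{Proof Overview}

\paragraph{Why even statistics do not cancel.}
Suppose the scores of vertex $i$ lie on the boundary between two colors. Each
neighbor $j$ then votes for one of them or abstains. Its vote is a function of
its \emph{residual} $\xi_{ij}$, the part of its scores that is independent of
the scores of $i$. Votes of different neighbors can cancel when their
residuals are negatively correlated. But if two residuals have correlation
$c$, a Hermite polynomial of even degree $m$ takes values with correlation
$c^m\ge0$ on them. Its average over $d$ neighbors therefore has second moment
at least $1/d$, whatever the geometry. If a single vote correlates with this
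polynomial, shifting a score by a small multiple of the average gains
$\Omega(1/d)$. We call a partition \emph{responsive} if it has such a
correlation.

\paragraph{Why an optimal partition is responsive.}
If a partition is not responsive, every boundary vote is an odd function of
the residual. Each boundary point then gives a point reflection exchanging two
cells, and two such reflections compose to a translation. The translations
force the partition to be one-dimensional and periodic. For $q\ge4$ we obtain
a period shorter than the least one. For $q=3$ the partition does no better
than a random coloring. This argument needs an exact optimizer, which we
construct from the fourth moment theorem.

\paragraph{Why sparse instances stay hard.}
A fractional partition leaves some points undecided between colors. Settling
them with a fresh hyperplane increases the cut. Hence a nearly optimal
fractional partition has few undecided points. After we replace the vertices
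of a hard instance by large clouds, every good coloring is nearly constant on
most clouds. There are few such colorings, and a sparse sample of edges
controls all of them.

\subsection{Comparison of Proof Techniques}

Our starting point is the radial estimate of~\cite[Section~4.1]{Gho26}. It
stretches the Gaussian in the span of the incident normals and shows that the
frozen vote responds, regardless of the angles between them. The infinitesimal
form of a stretch is a Hermite polynomial of degree two. This degree suffices
for Frieze--Jerrum rounding. For an unknown partition we allow every even
degree, and responsiveness takes the place of aligned thresholds. We also take
from~\cite{Gho26} the use of random activation to protect edges with slack.

Two ideas come from~\cite{BGHKLMM26}. One is to shift all scores at once by an
average over residuals, so that one quantity controls both gain and
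interference. Their statistic is odd, and its analysis needs triangle
inequalities and loses a logarithm. The other is a union bound organized by
distance from a small family of cuts. They obtain the family from a robust
Majority is Stablest theorem. Lemma~\ref{lem:stable} serves this purpose here
without identifying an optimizer.

The first variation and analyticity of noise stability were used
in~\cite{HMN16}. At negative correlation the usual existence proof for an
optimizer fails; see~\cite[Section~7]{Hei22}. Our proof is a limiting form of
the decomposition of Gaussian polynomials in~\cite{DS14}, which was applied to
noise stability in~\cite{DMN17}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} defines responsiveness. Section~\ref{sec:gain} turns
it into a gain and proves Theorem~\ref{thm:fj}. Section~\ref{sec:opt} studies
optimal partitions and proves Theorem~\ref{thm:main}. Section~\ref{sec:hard}
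proves Theorem~\ref{thm:hard}.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Instances and the Semidefinite Relaxation}

Delete isolated vertices and scale the weights $w_{ij}$ to have sum one. Write
$d_i$ for the degree of $i$ and $\val(x)$ for the weight cut by a coloring $x$.
A random coloring shows that $\opt\ge2/3$. Put
\[
 r=-\frac1{q-1},\qquad \sigma=\sqrt{1-r^2},\qquad s(\rho)=\frac{1-\rho}{1-r}.
\]
A feasible SDP solution consists of unit vectors $v_i$ with
$\rho_{ij}=\ip{v_i}{v_j}\ge r$ on every edge. Its value is
$\sum_{ij}w_{ij}s_{ij}$, where $s_{ij}=s(\rho_{ij})\in[0,1]$. Representing
colors by the vertices of a regular simplex shows that this is a relaxation.
A feasible solution of value at least $\opt-\varepsilon$ can be found in time
polynomial in the input size and $1/\varepsilon$.

\subsection{Rounding by a Gaussian Partition}

Let $z,\xi\in\R^\N$ be independent sequences of independent standard normals,
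and let $y=\rho z+\sqrt{1-\rho^2}\,\xi$. The noise operator is
$T_\rho f(z)=\E_\xi f(y)$. The orthonormal Hermite polynomials $H_\mu$ satisfy
$T_\rho H_\mu=\rho^{|\mu|}H_\mu$. Those with $|\mu|=\ell$ span \emph{level}
$\ell$. We write $\phi$ and $\Phi$ for the standard normal density and
distribution function.

A \emph{fractional partition} is a Borel map $f=(f_1,\ldots,f_q)$ from $\R^\N$
to the probability simplex $\Delta_q$. Define
\[
 S_\rho(f)=\E\ip{f(z)}{f(y)},\qquad \alpha(f)=1-S_r(f),\qquad
 \alpha_q=\sup_f\alpha(f).
\]
A \emph{partition} is a Borel map $F:\R^\N\to[q]$, identified with the vector
of indicators of its cells. Theorem~\ref{thm:exist} will show that a partition
attains the supremum.

To round with $F$, draw independent standard Gaussian vectors $g_1,g_2,\ldots$
and give vertex $i$ the color $F(z_i)$, where $z_i=(\ip{g_k}{v_i})_{k\ge1}$.
An edge of correlation $\rho$ is cut with probability $1-S_\rho(F)$. By the
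next lemma, this rounding has ratio $\alpha(F)$ against the SDP and is tight
only at $r$. So the definition of $\alpha_q$ agrees with the introduction.

\begin{lemma}[Slack]\label{lem:slack}
If $F$ is not almost surely constant, then $(1-S_\rho(F))/s(\rho)$ is strictly
increasing on $[r,1)$.
\end{lemma}

\begin{proof}
Let $W_\ell$ be the squared norm of $F$ at level $\ell$. Since
$\sum_\ell W_\ell=1$, the ratio is
$(1-r)\sum_{\ell\ge1}W_\ell(1+\rho+\cdots+\rho^{\ell-1})$. A bounded
nonconstant function is not affine, so $W_\ell>0$ for some $\ell\ge2$. For
$\ell\ge2$ the polynomial in parentheses is strictly increasing on $[0,1)$. On
$(-1/2,0)$ its derivative has the sign of
$1-\ell\rho^{\ell-1}+(\ell-1)\rho^\ell$. This is positive for even $\ell$, and
for odd $\ell\ge3$ it exceeds $1-(3\ell-1)2^{-\ell}\ge0$.
\end{proof}

\subsection{Frozen Votes and Responsiveness}

Fix a coordinate $k$ and $|\rho|<1$. For a smooth function $V(z,\xi)$, let
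$\partial V$ be its derivative in $z_k$ \emph{with $y$ held fixed}. Put
\begin{equation}\label{eq:response}
 \partial^*V=\frac{z_k-\rho y_k}{1-\rho^2}\,V-\partial V,\qquad
 R^F_{k,\rho}(V)=\E\bigl[\ind{F(z)\ne F(y)}\,\partial^*V\bigr].
\end{equation}
By Lemma~\ref{lem:shift} below, $R^F_{k,\rho}(V)$ is the rate at which the cut
probability changes when a small multiple of $V$ is added to $z_k$.

\begin{definition}[Responsiveness]
A partition $F$ is \emph{responsive} if
$R^F_{k,r}\bigl(H_\mu(z)H_\nu(\xi)\bigr)\ne0$ for some $k,\mu,\nu$ with $|\nu|$
even.
\end{definition}

A \emph{$k$-line} is obtained by fixing all coordinates $z'$ of $z$ except
$z_k$. Suppose that on this line $F$ agrees almost everywhere with a
\emph{step function}, meaning one with finitely many jumps in each bounded
interval. At a point $z$ where the color jumps from $a$ to $b$, the
\emph{frozen vote} is
\[
 D(z,\xi)=\ind{F(rz+\sigma\xi)=a}-\ind{F(rz+\sigma\xi)=b}.
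\]
It is the jump of the cut indicator at $\rho=r$. If $\psi$ is the joint density
of $(z_k,y_k)$, then $\psi\,\partial^*V=-\partial(\psi V)$. Write $\xi'$ for
the coordinates of $\xi$ other than $\xi_k$. Integration by parts gives
\begin{equation}\label{eq:jump}
 \E\bigl[\ind{F(z)\ne F(y)}\,\partial^*V\bigm| z',\xi'\bigr]
 =\sum_{\text{jumps }z}\phi(z_k)\int V(z,\xi)D(z,\xi)\phi(\xi_k)\,d\xi_k.
\end{equation}
This holds if $V$ has compact support in $(z_k,\xi_k)$. It also holds for
polynomial $V$ if the line has finitely many jumps.

\subsection{Two Facts about Gaussian Space}

\begin{fact}[Reverse hypercontractivity \cite{Bor82,MORSS06}]\label{fact:rev}
Let $g,g':\R^\N\to[0,1]$, and let $\lambda,\lambda'\in(0,1)$ satisfy
$(1-\lambda)(1-\lambda')\ge\rho^2$. Then
$\E[g\,T_\rho g']\ge(\E g)^{1/\lambda}(\E g')^{1/\lambda'}$.
\end{fact}

A function at level $\ell$ is the multiple Wiener integral $I_\ell(A)$ of a
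symmetric tensor $A$. For $1\le j<\ell$, let $A^{(j)}$ be $A$ viewed as a matrix
with $j$ row indices and $\ell-j$ column indices.

\begin{fact}[Fourth moment theorem \cite{NP05,PT05}]\label{fact:fourth}
Consider a sequence of random vectors of fixed length whose components lie in
fixed positive levels and whose covariance matrices converge. Suppose that for
each component $I_\ell(A_n)$ and each $1\le j<\ell$, the Hilbert--Schmidt norm
of $A_n^{(j)}(A_n^{(j)})^{\mathsf T}$ tends to zero. Then the vectors converge
in law to a centered Gaussian vector with the limiting covariance.
\end{fact}

All moments converge as well, because hypercontractivity bounds every $L^p$
norm of a polynomial of bounded degree by a multiple of its $L^2$ norm.

\section{An Inverse-Linear Gain from Responsiveness}\label{sec:gain}

\subsection{The Even Shift}

Fix a responsive partition $F$. Choose $k$ and $V=\pm H_\mu(z)H_\nu(\xi)$, with
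$m=|\nu|$ even, such that $R^F_{k,r}(V)>0$. The update has parameters
$\eta,\kappa,p>0$ with $r+\eta<0$. It rounds with a partition $F'$, which may
be $F$ or an approximation of it.

\begin{enumerate}
\item \emph{Select} the edges with $\rho_{ij}\le r+\eta$. Let $N_i$ be the
neighbors of $i$ along selected edges, and let $w_i=\sum_{j\in N_i}w_{ij}$.
\item Draw the scores $z_i$. For $j\in N_i$ form the residual
$\xi_{ij}=(z_j-\rho_{ij}z_i)/(1-\rho_{ij}^2)^{1/2}$, and set
\[
 Y_i=\sum_{j\in N_i}\frac{w_{ij}}{w_i}\,V(z_i,\xi_{ij}).
\]
\item Activate each vertex independently with probability $p$. At each active
vertex $i$, add $\kappa Y_i$ to coordinate $k$ of $z_i$.
\item Obtain the coloring $x$ by applying $F'$ to the resulting scores.
\end{enumerate}

Only coordinate $k$ and the coordinates used by $F'$ and $V$ need to be drawn.

\begin{theorem}\label{thm:master}
For every responsive $F$ there are $\eta,\kappa,p,c,\varepsilon_0>0$ such that
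the following holds. If $\PP[F'(z)\ne F(z)]\le\varepsilon\le\varepsilon_0$, then
for every weighted graph and every feasible SDP solution,
\begin{equation}\label{eq:master}
 \E\val(x)\ \ge\ \alpha(F)\sum_{ij}w_{ij}s_{ij}
 +c\sum_i\frac1{d_i}\sum_{j\sim i}w_{ij}s_{ij}-2\varepsilon.
\end{equation}
\end{theorem}

\subsection{A Second-Order Bound for Polynomial Shifts}

We have no bound on the surface area of $F'$. We therefore control
interference through the law of the shifted scores, which does not depend on
the partition.

\begin{lemma}\label{lem:shift}
Let $Z$ be a pair of standard normals with correlation $|\rho|\le1/2$ and
covariance matrix $\Sigma$. Let $Y:\R^2\to\R^2$ be a polynomial map of degree
at most $\ell$, and put
$Y^*(u)=\ip{\Sigma^{-1}u}{Y(u)}-\operatorname{div}Y(u)$. For every Borel
$h:\R^2\to[0,1]$,
\[
 \bigl|\E h(Z+Y(Z))-\E[h(Z)(1+Y^*(Z))]\bigr|\le C_\ell\,\E\|Y(Z)\|^2,
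\]
where $C_\ell$ depends only on $\ell$.
\end{lemma}

\begin{proof}
Let $t^2=\E\|Y(Z)\|^2>0$. By equivalence of norms, the coefficients of $Y$ are
$O(t)$, uniformly in $\rho$. The left side is at most $1+O(t)$, so we may assume
that $t$ is below a small constant.

Let $B$ be the centered disc of radius $t^{-1/(2\ell+2)}$. On $B$ the quantity
$b(u)=t(1+\|u\|)^{\ell+1}$ is $O(\sqrt t)$. The functions $Y$, $Y^*$,
$\ip{\Sigma^{-1}u}{Y}$ and their first derivatives are $O(b)$. In particular
$Y$ is a contraction of size at most one on $B$. So $G(u)=u+Y(u)$ is injective
on $B$, and $G(B)\supseteq B/2$ by the contraction mapping theorem. If $\psi$
is the density of $Z$, Taylor expansion on $B$ gives
\[
 \frac{\psi(G(u))}{\psi(u)}\det\nabla G(u)=1-Y^*(u)+O(b^2),\qquad
 Y^*(G(u))=Y^*(u)+O(b^2).
\]
A change of variables now yields
\[
 \int_{G(B)}h\,(1+Y^*)\,\psi=\int_B(h\circ G)\,(1+O(b^2))\,\psi.
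\]
We have $\E b(Z)^2=O(t^2)$. The parts of the two expectations omitted from
these integrals lie outside $B/2$, and are $O(t^2)$ by the Gaussian tail bound.
\end{proof}

\subsection{Summing the Gains and Using Slack}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
\emph{Keep the response positive.}
View both factors in \eqref{eq:response} as functions of $(z,\xi)$. The
polynomial $\partial^*V$ is continuous in $\rho$. The cut indicator is
continuous in $\rho$ in $L^2$, as one sees by approximating the cell indicators
by continuous functions of finitely many coordinates. Replacing $F$ by $F'$
changes it with probability at most $2\varepsilon$. Hence there are
$\theta,\eta,\varepsilon_0>0$ such that $R^{F'}_{k,\rho}(V)\ge\theta$ whenever
$r\le\rho\le r+\eta$ and $\varepsilon\le\varepsilon_0$.

\emph{Project the shift onto one edge.}
The residual $\xi_{ij}$ is the score sequence of the unit vector
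$e_{ij}=(v_j-\rho_{ij}v_i)/(1-\rho_{ij}^2)^{1/2}$, which is orthogonal to
$v_i$. So the residuals at $i$ are jointly independent of $z_i$, and
$\xi_{ij},\xi_{il}$ have correlation $\ip{e_{ij}}{e_{il}}$. It follows that
\begin{equation}\label{eq:project}
 \E[Y_i\mid z_i,z_j]=\lambda_{ij}V(z_i,\xi_{ij}),\qquad
 \lambda_{ij}=\sum_{l\in N_i}\frac{w_{il}}{w_i}\ip{e_{ij}}{e_{il}}^m.
\end{equation}
Since $m$ is even, $\lambda_{ij}\ge w_{ij}/w_i$. When $N_i$ is nonempty,
Cauchy--Schwarz gives
\begin{equation}\label{eq:omega}
 \omega_i:=\E Y_i^2=\sum_{j\in N_i}\frac{w_{ij}}{w_i}\lambda_{ij}
 \ \ge\ \sum_{j\in N_i}\frac{w_{ij}^2}{w_i^2}\ \ge\ \frac1{d_i}.
\end{equation}

\emph{Expand the payoff of a selected edge.}
Fix a selected edge $ij$, and let $Z$ be the pair of $k$th coordinates of
$z_i,z_j$. Condition on the activation bits $b_i,b_j$, on $g_l$ for $l\ne k$,
and on the component of $g_k$ orthogonal to $v_i,v_j$. The unshifted cut
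indicator is now a function $h(Z)$. The shift $Y=\kappa(b_iY_i,b_jY_j)$ is a
polynomial in $Z$ of degree at most $|\mu|+|\nu|$. Apply
Lemma~\ref{lem:shift} and remove the conditioning. The error is at most
$Cp\kappa^2(\omega_i+\omega_j)$.

The term $\E[hY^*]$ is linear in $Y$, and $h$ depends only on $z_i,z_j$.
Averaging over the components of all the $g_l$ orthogonal to $v_i,v_j$ commutes
with differentiation in $Z$. So in this term we may replace $Y_i$ and $Y_j$ by
their conditional expectations \eqref{eq:project}. The term then equals
$p\kappa(\lambda_{ij}+\lambda_{ji})R^{F'}_{k,\rho_{ij}}(V)$. With
Lemma~\ref{lem:slack} we obtain
\[
 \PP[x_i\ne x_j]\ge\alpha(F)s_{ij}-2\varepsilon
 +p\kappa\theta(\lambda_{ij}+\lambda_{ji})-Cp\kappa^2(\omega_i+\omega_j).
\]
By \eqref{eq:omega}, the weighted sum of the last two terms over the selected
edges is $p\kappa(\theta-C\kappa)\sum_iw_i\omega_i$. For $\kappa=\theta/(2C)$
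this is at least $(p\kappa\theta/2)\sum_iw_i/d_i$. Also
$w_i\ge\sum_{j\in N_i}w_{ij}s_{ij}$.

\emph{Protect the other edges.}
Lemma~\ref{lem:slack} gives $\tau\in(0,1]$ such that
$1-S_\rho(F)\ge(\alpha(F)+\tau)s(\rho)$ for all $\rho\ge r+\eta$. Take
$p=\tau/8$. An unselected edge keeps its unshifted colors if both endpoints
are inactive. It is therefore cut with probability at least
\[
 (1-p)^2(\alpha(F)+\tau)s_{ij}-2\varepsilon
 \ \ge\ (\alpha(F)+\tau/2)s_{ij}-2\varepsilon.
\]
Split the surplus between its endpoints. This proves \eqref{eq:master} with
$c=\min\{p\kappa\theta/2,\tau/4\}$.
\end{proof}

\paragraph{From the additive gain to a ratio.}
Take an SDP solution of value at least $\opt-\varepsilon\ge1/2$. At maximum
degree $d$, the double sum in \eqref{eq:master} is at least $1/d$.

For an unweighted graph we first modify the solution. While some vertex $i$ has
$d_i^{-1}\sum_{j\sim i}s_{ij}<s(0)=1-1/q$, replace $v_i$ by a new unit vector
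orthogonal to all the others. This preserves feasibility and increases the
value, and no vertex is replaced twice. The double sum is then at least
$(1-1/q)n/|E|$, where $n$ is the number of vertices and $|E|$ the number of
edges. At average degree at most $d$, this is again at least $1/d$.

In both cases, taking $\varepsilon$ to be a sufficiently small multiple of
$1/d$ gives
\begin{equation}\label{eq:ratio}
 \E\val(x)\ge\alpha(F)\opt+\frac cd-3\varepsilon
 \ge\Bigl(\alpha(F)+\frac c{2d}\Bigr)\opt.
\end{equation}

\subsection{Frieze--Jerrum Rounding}

\begin{proof}[Proof of Theorem~\ref{thm:fj}]
Let $F(z)=\arg\max_{a\le q}z_a$, so that $\alpha(F)=\alpha_q^{\FJ}$. We show
that $R^F_{1,r}(1-\xi_1^2)>0$. Almost every $1$-line has a single jump. It is
at $t=\max_{a\ge2}z_a$ and goes from the maximizing color $b$ to color $1$. Put
\[
 \tau=\max_{a\ne1,b}\bigl(\xi_a+r(z_a-t)/\sigma\bigr),
\]
which is finite because $q\ge3$. At the jump, $F(y)=1$ when
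$\xi_1>\max\{\xi_b,\tau\}$, and $F(y)=b$ when $\xi_b>\max\{\xi_1,\tau\}$.
Integrate over $\xi_1$ using $\int_u^\infty(x^2-1)\phi(x)\,dx=u\phi(u)$, and then
over $\xi_b$:
\[
 \E_{\xi_1,\xi_b}\bigl[(1-\xi_1^2)D\bigr]
 =\Phi(\tau)\tau\phi(\tau)+2\int_\tau^\infty x\phi(x)^2dx
 =\phi(\tau)\bigl(\tau\Phi(\tau)+\phi(\tau)\bigr).
\]
The last factor is $\int_{-\infty}^\tau\Phi>0$. By \eqref{eq:jump}, $F$ is
responsive with $V=(1-\xi_1^2)/\sqrt2$. Apply \eqref{eq:ratio} with $F'=F$.
\end{proof}

\section{Optimal Gaussian Partitions}\label{sec:opt}

\subsection{The Cost of Fractional Colors}

The \emph{deficit} and the \emph{indecision} of a fractional partition are
\[
 \gamma(f)=\alpha_q-\alpha(f),\qquad
 \delta(f)=1-\E\|f\|^2=\sum_a\E[f_a(1-f_a)].
\]

\begin{lemma}[Stability]\label{lem:stable}
Every fractional partition satisfies $\E f_a\ge q^{-4}/2-\gamma(f)$ for each
color $a$. For every $P>2/(1-r^2)$ there is $c_P>0$ such that every fractional
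partition satisfies $\gamma(f)\ge c_P\,\delta(f)^P$.
\end{lemma}

\begin{proof}
\emph{Show that every color is used.}
Choose $b$ with $\E f_b\ge1/q$, and let $a\ne b$. Replacing both $f_a$ and $f_b$
by their average changes $S_r$ by
\[
 \E[f_aT_rf_b]-\tfrac12\E[f_aT_rf_a]-\tfrac12\E[f_bT_rf_b]
 \le\E f_a-\tfrac12q^{-4}.
\]
Here we used Fact~\ref{fact:rev} with $\lambda=\lambda'=1/2$. The change is at
least $-\gamma(f)$, which proves the first claim. For the second we may assume
$\gamma(f)\le q^{-4}/4$. Then $\E f_a$ and $\E(1-f_a)$ are at least $q^{-4}/4$
for all $a$.

\emph{Settle undecided points with a hyperplane.}
Let $g$ be any fractional partition and $\mathbf e_a$ a vertex of $\Delta_q$.
Put $h=g_a(\mathbf e_a-g)$ and $\beta=h_a=g_a(1-g_a)$. Both $g+h$ and $g-h$
take values in $\Delta_q$. With a new Gaussian coordinate $z_0$,
\[
 S_r\bigl(g+\sgn(z_0)h\bigr)=S_r(g)+\tfrac2\pi\arcsin(r)\,\E\ip{h(z)}{h(y)}.
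\]
Each coordinate of $h$ has constant sign, so
$\ip{h(z)}{h(y)}\ge\beta(z)\beta(y)$. Since $r<0$, the definition of $\alpha_q$
gives
\begin{equation}\label{eq:hyper}
 \E[\beta\,T_r\beta]\le C\gamma(g).
\end{equation}

\emph{Create undecided points by smoothing.}
For an integer $n\ge1$, choose $\tau\in[0,1)$ such that
\[
 \frac{\tau^2(1-r^2)}{1-\tau^2r^2}=\cos\frac\pi{2n}.
\]
Then $1-\tau^2\le2/n^2$. Take $g=T_\tau f$. The Hermite expansion gives
$\gamma(g)\le\gamma(f)+2/n^2$ and $\delta(g)\ge\delta(f)$. Choose $a$ with
$\E\beta\ge\delta(f)/q$.

We bound $T_r\beta$ from below by the rotation argument of Kindler and
O'Donnell~\cite{KO12}. Fix $z$. With independent standard Gaussian sequences
$\xi,\tilde\xi$, put
\[
 t_j=f_a\Bigl(\tau rz+\sqrt{1-\tau^2r^2}\,
 \bigl(\xi\cos\tfrac{j\pi}{2n}+\tilde\xi\sin\tfrac{j\pi}{2n}\bigr)\Bigr),
 \qquad 0\le j\le n.
\]
By the choice of $\tau$, consecutive arguments have the law of two
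conditionally independent $\tau$-correlated copies of $rz+\sigma\xi$. Thus
$\E[t_j(1-t_{j+1})]=T_r\beta(z)$. The values $t_0,t_n$ are independent with
mean $u(z)$, where $u=T_{\tau r}f_a$. The multilinear inequality
$t_0(1-t_n)\le\sum_{j<n}t_j(1-t_{j+1})$ holds for bits and hence on
$[0,1]^{n+1}$. Therefore $u(1-u)\le nT_r\beta$, and \eqref{eq:hyper} gives
\[
 \E[\beta\,u(1-u)]\le Cn\bigl(\gamma(f)+2/n^2\bigr).
\]

\emph{Compare the two bounds.}
At least half the mass of $\beta$ lies on $\{u\le1/2\}$ or on $\{u>1/2\}$. On
the first set $u(1-u)\ge T_{\tau r}f_a/2$, and on the second
$u(1-u)\ge T_{\tau r}(1-f_a)/2$. Apply Fact~\ref{fact:rev} to the corresponding
restriction of $\beta$, with $\lambda=2/P<1-r^2$ and a small fixed $\lambda'$.
This gives $\E[\beta u(1-u)]\ge c\,\delta(f)^{P/2}$ with $c$ independent of $n$.
Take $n=\lceil\gamma(f)^{-1/2}\rceil$, or let $n\to\infty$ if $\gamma(f)=0$.
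\end{proof}

\subsection{Existence of an Optimizer}

A maximizing sequence may spread its dependence over more and more
coordinates. We show that in the limit this dependence passes through Gaussian
variables of correlation $r^\ell$, and that these can be simulated.

\begin{theorem}\label{thm:exist}
Some partition $F:\R^\N\to[q]$ has $\alpha(F)=\alpha_q$.
\end{theorem}

\begin{proof}
Take fractional partitions $f^n$ with $\alpha(f^n)\to\alpha_q$, and take limits
along a fixed nonprincipal ultrafilter. Let $\mathcal K$ be the Hilbert space
of bounded sequences in $L^2$, with inner product $\lim\E[h^n\tilde h^n]$,
modulo null sequences. The operator $T_r$ acts termwise and is self-adjoint.
Let $f_a\in\mathcal K$ be the sequence $(f_a^n)$. Let $\mathcal K_\ell$ consist
of the sequences at level $\ell$, and put
$\mathcal K_{\le\ell}=\mathcal K_0\oplus\cdots\oplus\mathcal K_\ell$. By
hypercontractivity, termwise multiplication is continuous from
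$\mathcal K_{\le j}\times\mathcal K_{\le\ell-j}$ to $\mathcal K_{\le\ell}$.

\emph{Find Gaussian generators.}
For $\ell\ge1$, call $X\in\mathcal K_\ell$ \emph{primitive} if it is orthogonal
to all products of an element of $\mathcal K_j$ and an element of
$\mathcal K_{\ell-j}$, for all $1\le j<\ell$. Write $X^n=I_\ell(A_n)$. The
identity $\E[I_\ell(A)I_j(B)I_{\ell-j}(B')]=\ell!\ip{A}{B\otimes B'}$ shows that
for primitive $X$ the operator norm of every $A_n^{(j)}$ tends to zero. Its
Hilbert--Schmidt norm is bounded, so the hypothesis of Fact~\ref{fact:fourth}
holds. Now let $X_1,X_2,\ldots$ be orthonormal primitives at levels
$\ell_1,\ell_2,\ldots$, and let $z,y$ have correlation $r$. Applying the fact
along suitable subsequences gives, for all polynomials $Q,Q'$,
\begin{equation}\label{eq:limit}
 \lim\E\bigl[Q(X^n(z))\,Q'(X^n(y))\bigr]=\E[Q(U)Q'(U')].
\end{equation}
Here the $(U_k,U'_k)$ are independent pairs of standard normals with
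correlation $r^{\ell_k}$.

Let $\mathcal B_\ell$ be the closed span of products of primitives of total
level at most $\ell$, including the empty product. We claim that
$\mathcal B_\ell=\mathcal K_{\le\ell}$. By induction and continuity of
multiplication, $\mathcal B_\ell$ contains $\mathcal K_{\le\ell-1}$ and all the
products in the definition of primitivity. So an element of
$\mathcal K_{\le\ell}$ orthogonal to $\mathcal B_\ell$ is primitive. It then
lies in $\mathcal B_\ell$ and is zero.

\emph{Pass to the limit.}
Each $T_rf_a$ is within $|r|^\ell$ of $\mathcal K_{\le\ell}$, and so is a limit
of polynomials in countably many primitives. Start with these primitives.
Repeatedly add those needed to approximate the image under $T_r$ of each
monomial in the ones already chosen. After countably many rounds,
orthonormalize within each level to obtain $X_1,X_2,\ldots$. The closure
$\mathcal A$ of the polynomials in them contains every $T_rf_a$ and is
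invariant under $T_r$.

By \eqref{eq:limit}, the map $Q(X)\mapsto Q(U)$ identifies $\mathcal A$
isometrically with $L^2(U)$. Let $\Psi_a$ be the orthogonal projection of $f_a$
on $\mathcal A$, viewed as a function of $U$. Then $\sum_a\Psi_a=1$. Also
$\E[\Psi_aQ^2]=\lim\E[f_a^nQ(X^n)^2]\ge0$ for every polynomial $Q$. Polynomials
are dense in $L^4(U)$, so $\Psi_a\ge0$. Since $T_rf_a$ and $T_r\Psi_a$ lie in
$\mathcal A$,
\[
 \ip{f_a}{T_rf_a}=\ip{\Psi_a}{T_rf_a}=\ip{T_r\Psi_a}{f_a}
 =\ip{T_r\Psi_a}{\Psi_a}.
\]
Summing over $a$ and using \eqref{eq:limit} gives
$\E\ip{\Psi(U)}{\Psi(U')}=1-\alpha_q$.

\emph{Simulate the correlations.}
With independent standard Gaussian sequences $z,\zeta,\eta$, put
\[
 U_k=\begin{cases}
 |r|^{(\ell_k-1)/2}z_k+(1-|r|^{\ell_k-1})^{1/2}\eta_k&\text{if $\ell_k$ is odd},\\
 |r|^{\ell_k/2}\zeta_k+(1-|r|^{\ell_k})^{1/2}\eta_k&\text{if $\ell_k$ is even}.
 \end{cases}
\]
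Define $U'$ in the same way from $y$, the same $\zeta$, and an independent copy
of $\eta$. Then $(U,U')$ has the required law. Hence the fractional partitions
$f^\zeta(z)=\E_\eta\Psi(U)$ satisfy $\E_\zeta\,\alpha(f^\zeta)=\alpha_q$. One of
them has deficit zero. By Lemma~\ref{lem:stable} it has indecision zero, so it
is a partition.
\end{proof}

\subsection{Reflections at the Boundary}

\begin{lemma}\label{lem:lines}
If $\alpha(F)=\alpha_q$, then all cells of $F$ have positive measure. For each
$k$, on almost every $k$-line $F$ agrees almost everywhere with a step function.
\end{lemma}

\begin{proof}
The first claim is part of Lemma~\ref{lem:stable}. Put $u=T_rF$. For any
fractional partition $g$, differentiating $S_r((1-t)F+tg)$ at $t=0$ gives
$\E\ip{g-F}{u}\ge0$. So almost surely the color $F(z)$ minimizes $u_a(z)$.

Let $a\ne b$. On each coordinate line, $u_a-u_b$ is a rescaled Gaussian
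convolution of a bounded function, and so is real analytic. Its zeros form a
locally finite set or fill the line. Thus resampling one coordinate almost
surely preserves the indicator of $\{u_a=u_b\}$. By the zero--one law this event
has probability zero or one. Since $T_r$ is injective, it has probability zero.
On almost every line, therefore, the zeros of all the differences are locally
finite, and the minimizing color is constant between them.
\end{proof}

\begin{theorem}\label{thm:responsive}
Every partition with $\alpha(F)=\alpha_q$ is responsive.
\end{theorem}

\begin{proof}
Suppose that $F$ is not responsive, and let $A_a$ be its cells. Equalities
between sets are understood up to null sets.

\emph{Show that the frozen votes are odd.}
Fix $k$. For a function $V$, put $\bar V(z,\xi)=V(z,\xi)+V(z,-\xi)$. By
assumption, $R^F_{k,r}(\bar V)=0$ for every polynomial $V$. This extends to
$V=V_0(z_k,\xi_k)V_1(z',\xi')$ with $V_0$ smooth and compactly supported and
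$V_1$ a polynomial. Indeed, the Hermite coefficients of $V_0$ decay faster than
any power, so its expansion converges in $L^2$ after applying $\partial^*$.

Apply \eqref{eq:jump} to both terms of $\bar V$, and substitute $-\xi$ for
$\xi$ in the second. We find that the bounded function
\[
 (z',\xi')\longmapsto\sum_{\text{jumps }z}\phi(z_k)\int V_0(z_k,\xi_k)
 \bigl(D(z,\xi)+D(z,-\xi)\bigr)\phi(\xi_k)\,d\xi_k
\]
is orthogonal to every polynomial $V_1$. It therefore vanishes almost surely.
The jumps are isolated, so a countable family of functions $V_0$ shows that
$D(z,\cdot)$ is odd at each of them. In other words, on almost every $k$-line,
every jump $z$ between colors $a$ and $b$ satisfies
\begin{equation}\label{eq:reflect}
 rz+\sigma\xi\in A_a\iff rz-\sigma\xi\in A_b
 \qquad\text{for almost every }\xi.
\end{equation}

\emph{Find translations of a section.}
A \emph{ridge set} has the form $\{z:\ip vz\in B\}$ for a unit vector $v$ and
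$B\subseteq\R$. Fix a color $a$ and $N\ge2$. Split points as $(x,z^*)$ with
$x\in\R^N$, and write $A_a(z^*)\subseteq\R^N$ for the section of $A_a$ at
$z^*$. Fix $z^*$ such that this section is neither null nor conull. By Fubini's
theorem, we may assume that Lemma~\ref{lem:lines} and \eqref{eq:reflect} apply
to almost all coordinate lines of $\R^N\times\{z^*\}$.

For some $k\le N$, a positive measure of these $k$-lines contain both color $a$
and another color. So for some $b$ there is a set $J\subseteq\R^N$ of jumps
between $a$ and $b$ that satisfy \eqref{eq:reflect} and whose projection along
coordinate $k$ is not null. Let $J_0$ be a countable dense subset of $J$. For
almost every $\xi^*$, \eqref{eq:reflect} gives
\[
 A_a(rz^*+\sigma\xi^*)=2rx-A_b(rz^*-\sigma\xi^*)\qquad\text{for all }x\in J_0.
\]
The section on the left is thus invariant under translation by $2r(x-\tilde x)$
for all $x,\tilde x\in J_0$. Its periods form a closed subgroup of $\R^N$, which
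must contain $2r(J-J)$. A closed subgroup is a countable union of translates of
a subspace that it contains. Since $J$ has a non-null projection, this subspace
has dimension at least $N-1$. Hence $A_a(rz^*+\sigma\xi^*)$ is a ridge set.

\emph{Reduce to one dimension.}
Let $N\to\infty$. Approximation by cylinder sets shows that the section at a
Gaussian tail, regarded as a subset of $\R^\N$, converges to $A_a$ in measure,
in probability. This applies both to $z^*$ and to $rz^*+\sigma\xi^*$. So the
assumption on $z^*$ holds with probability tending to one, and $A_a$ is a limit
in measure of ridge sets, with directions $v_n$, say.

By the Hermite expansion, the indicators of two ridge sets have correlation at
most $|\ip{v_n}{v_{n'}}|$. Thus $|\ip{v_n}{v_{n'}}|\to1$, and after sign
changes $v_n\to v$ in $\ell^2$. The level-$\ell$ part of the $n$th indicator is
a multiple of $H_\ell(\ip{v_n}z)$, which tends to $H_\ell(\ip vz)$. So $A_a$ is
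a ridge set with direction $v$. Ridge sets of positive measure with nonparallel
directions intersect in positive measure. Hence all cells have a common
direction, and $F(z)=F_0(\ip vz)$.

Choose $k$ with $v_k\ne0$. Lemma~\ref{lem:lines} lets us take $F_0$ to be a
step function. If $B_a\subseteq\R$ are its cells, \eqref{eq:reflect} becomes
\begin{equation}\label{eq:oned}
 B_a=2rt-B_b\qquad\text{at every jump $t$ between $a$ and $b$}.
\end{equation}

\emph{Compare the periods.}
By \eqref{eq:oned}, all $q$ cells are congruent. If there were finitely many
jumps, one or two cells would be unbounded and another would be bounded. So
there are infinitely many, and two of them separate the same pair of colors.
Composing their reflections gives a nonzero period of a cell. Congruent subsets
of $\R$ have the same periods, so all cells have period group $L\mathbb Z$ for
some $L>0$. Applying \eqref{eq:oned} at $t$ and $t+L$ gives
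$2rL\in L\mathbb Z$. This is impossible for $q\ge4$, since then $0<2|r|<1$.

\emph{Use triangles when $q=3$.}
Now $r=-1/2$. On the plane $x_1+x_2+x_3=0$, count the pairs among
$F_0(x_1),F_0(x_2),F_0(x_3)$ that differ. The count can change only across a
locally finite family of lines $x_i=t$, where $t$ is a jump. At a generic
point of such a line, the other two coordinates sum to $2rt$. By
\eqref{eq:oned} their votes cancel, so the count does not change. It is
therefore constant almost everywhere. It is at most two, as we see by taking
$x_1,x_2>0$ small. Three standard normals with pairwise correlation $-1/2$ lie
on this plane, so $\alpha(F)\le2/3$. But the constant fractional partition
$(1/3,1/3,1/3)$ has value $2/3$ and positive indecision. Lemma~\ref{lem:stable}
gives $\alpha_3>2/3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:exist} and~\ref{thm:responsive} give a responsive $F$ with
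$\alpha(F)=\alpha_q$. Fix it, so that the constants of
Theorem~\ref{thm:master} depend only on $q$. Given $d$, choose $\varepsilon$ as
in \eqref{eq:ratio}. Some partition $F'$ differs from $F$ with probability at
most $\varepsilon$, depends on finitely many coordinates, and is constant on
the cells of a finite rational grid. The algorithm stores this grid and runs
the even shift. By \eqref{eq:ratio} we may take $c_q=c/2$.
\end{proof}

\section{Hardness at Bounded Degree}\label{sec:hard}

Fix $P>2/(1-r^2)$ and the constant $c_P$ of Lemma~\ref{lem:stable}.

\subsection{A Reduction That Penalizes Indecision}

Let $x,y\in[q]^K$ be uniform subject to $x_l\ne y_l$ for all $l$. Write
$g=\sum_{I\subseteq[K]}g^I$ for the orthogonal (Efron--Stein) decomposition of
$g:[q]^K\to\Delta_q$. Put $\delta(g)=1-\E\|g\|^2$ and
\[
 S_r(g)=\E\ip{g(x)}{g(y)}=\sum_Ir^{|I|}\E\|g^I\|^2,\qquad
 \Inf_l^{\le k}(g)=\sum_{I\ni l,\ |I|\le k}\E\|g^I\|^2.
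\]
Choosing an orthonormal basis of mean-zero functions at each coordinate writes
any function on $[q]^K$ as a multilinear polynomial.

\begin{fact}[Invariance principle {\cite[Section~3]{MOO10}}]\label{fact:inv}
For all $k$ and $\eta>0$ there is $\tau>0$ such that the following holds. If a
real multilinear polynomial $Q$ as above has degree at most $k$, variance at
most one and influences at most $\tau$, then replacing the basis functions by
independent standard normals changes $\E\dist(Q,[0,1])^2$ by at most $\eta$.
\end{fact}

\begin{lemma}\label{lem:discrete}
For every $\eta>0$ there are $k$ and $\tau>0$ such that every
$g:[q]^K\to\Delta_q$ with $\max_l\Inf_l^{\le k}(g)\le\tau$ satisfies
$1-S_r(g)\le\alpha_q-c_P\delta(g)^P+\eta$.
\end{lemma}

\begin{proof}
Let $t>0$ be small, and choose $k$ with $(1-t)^k\le t$. The untruncated sum
$\sum_I(1-t)^{|I|}g^I$ takes values in $\Delta_q$. Its truncation $Q$ to degree
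$k$ is within $t$ of it in $L^2$. Moreover $\sum_aQ_a=1$,
$|S_r(Q)-S_r(g)|=O(t)$ and $\E\|Q\|^2\le\E\|g\|^2$. These three relations
persist on Gaussian inputs. For small $\tau$, Fact~\ref{fact:inv} gives
$\E\dist(Q_a,[0,1])^2\le2t^2$ there. A vector with coordinate sum one is within
$2\sum_a\max\{-Q_a,0\}$ of $\Delta_q$. So projecting $Q$ on $\Delta_q$ gives a
fractional partition $f$ within $O(t)$ of $Q$ in $L^2$. It satisfies
$|S_r(f)-S_r(g)|=O(t)$ and $\delta(f)\ge\delta(g)-O(t)$. Apply
Lemma~\ref{lem:stable} to $f$.
\end{proof}

A unique game is a bipartite multigraph $(\mathcal U,\mathcal V,\mathcal E)$
with no isolated vertices and a permutation $\pi_e$ of $[K]$ on each edge. A
labeling satisfies $e=uv$ if $\pi_e$ maps the label of $v$ to that of $u$. UGC
states that for every $\eta_0>0$ and some $K$, it is NP-hard to distinguish
games of value at least $1-\eta_0$ from games of value at most $\eta_0$.

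We use the reduction of~\cite{KKMO07,IM12}. Its graph $\mathcal G$ has vertex
set $\mathcal V\times[q]^K$. To sample an edge, pick $u\in\mathcal U$ in
proportion to its degree, two independent edges $e=uv$ and $e'=uv'$, and
$x,y$ as above. Join $(v,x\circ\pi_e)$ to $(v',y\circ\pi_{e'})$. For a map $f$
from the vertices to $\Delta_q$, let $\val(f)$ be one minus the expected inner
product across an edge. Let $\delta(f)$ be the mean of $1-\|f\|^2$ at a random
endpoint.

\begin{lemma}\label{lem:ug}
Fix $d$ and let $\eta_0$ be sufficiently small. If the game has value at least
$1-\eta_0$, some coloring of $\mathcal G$ has value at least $1-1/d$. If it has
value at most $\eta_0$, every $f$ satisfies
$\val(f)\le\alpha_q-c_P\delta(f)^P+1/d$.
\end{lemma}

\begin{proof}
In the first case, color $(v,x)$ by the coordinate of $x$ at the label of $v$.
An edge is cut whenever $e$ and $e'$ are both satisfied, which has probability
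at least $1-2\eta_0$.

In the second case put $g_u(x)=\E_{e=uv}f(v,x\circ\pi_e)$. Then
$\val(f)=1-\E_uS_r(g_u)$, and convexity gives $\E_u\delta(g_u)\ge\delta(f)$.
Take $k,\tau$ from Lemma~\ref{lem:discrete} for a small $\eta$. Suppose
$\Inf_l^{\le k}(g_u)>\tau$. By convexity, at least a $\tau/2$ fraction of the
edges $e=uv$ have $\Inf^{\le k}_{\pi_e^{-1}(l)}(f(v,\cdot))\ge\tau/2$. Each $v$
has at most $2k/\tau$ coordinates of such influence. Label $u$ by $l$, and each
$v$ by a random one of these coordinates. This satisfies an expected
$\tau^2/(4k)$ fraction of the edges at $u$. So such vertices $u$ have total
probability at most $4k\eta_0/\tau^2\le\eta$. Lemma~\ref{lem:discrete} applies
to all other $u$, and Jensen's inequality gives
$\val(f)\le\alpha_q-c_P\delta(f)^P+O(\eta)$.
\end{proof}

\subsection{Sampling a Sparse Graph}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\emph{Build the graph.}
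Replace each vertex $(v,x)$ of $\mathcal G$ by a cloud of $4d^2\deg(v)$
vertices. There are $N=4d^2|\mathcal E|q^K$ vertices in $n_0\le N/(4d^2)$ clouds.
Draw $M=dN/4$ independent edges. For each, sample an edge of $\mathcal G$ and
then independent uniform vertices from its two clouds. Each endpoint is uniform
on all $N$ vertices.

Delete loops, repeated edges, and edges at a vertex met by more than $d$
samples. Every cloud has at least $4d^2$ vertices, so a given sample is a loop
or is repeated with probability $O(1/d)$. The number of other samples meeting
one of its endpoints is binomial with mean at most $d/2$. By Chebyshev's
inequality it reaches $d$ with probability $O(1/d)$. In the first case of
Lemma~\ref{lem:ug}, Markov's inequality now shows that with probability at least
$0.9$ some coloring cuts $(1-O(1/d))M$ of the remaining edges.

\emph{Compare a coloring with its plurality.}
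Consider the second case. Deletion cannot enlarge a cut, so we count all $M$
samples. For a coloring $\chi$, let $f$ record the color frequencies in each
cloud, and let $\chi^0$ give each cloud its most frequent color. Let $t(\chi)$
be the fraction of vertices where $\chi\ne\chi^0$. Since
$\|f\|^2\le\max_af_a$, we have $t(\chi)\le\delta(f)$. So $\chi$ cuts a sample
with probability at most $\alpha_q-c_Pt(\chi)^P+1/d$.

\emph{Take a union bound at each distance.}
There are at most $q^{n_0}$ choices of $\chi^0$. By Hoeffding's inequality,
with probability at least $0.99$ the cut fraction of each exceeds its mean by
at most $O(\sqrt{n_0/M})=O(1/d)$.

Fix a power of two $t\in[d^{-2},1]$. At most
$q^{n_0}(eq/t)^{tN}=\exp(O(tN\log d))$ colorings have $t(\chi)\le t$. For each,
the difference between the cut indicators of $\chi$ and $\chi^0$ on one sample
is bounded by one and has second moment at most $2t$. By Bernstein's
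inequality, with probability at least $1-1/d$ all these sample averages exceed
their means by at most
\[
 O\Bigl(\sqrt{\frac{t\cdot tN\log d}M}+\frac{tN\log d}M\Bigr)
 =O\Bigl(t\sqrt{\frac{\log d}d}\Bigr).
\]
There are $O(\log d)$ values of $t$. For large $d$, with probability at least
$0.9$ every coloring therefore cuts a fraction of the samples that is at most
\[
 \alpha_q+O(1/d)+\max_{t\ge0}\Bigl(Ct\sqrt{\frac{\log d}d}-c_Pt^P\Bigr)
 =\alpha_q+O\Bigl(\Bigl(\frac{\log d}d\Bigr)^{P/(2P-2)}\Bigr).
\]

As $P$ decreases to $2/(1-r^2)$, the exponent increases to
$1/(1+r^2)=1-\zeta_q$. Choose $P$ so that it exceeds $1-\zeta_q-\varepsilon$.
For large $d$, repeated runs of an algorithm with expected ratio
$\alpha_q+d^{-1+\zeta_q+\varepsilon}$ would distinguish the two cases. Under UGC
this puts NP in BPP.
\end{proof}

\section*{AI Disclosure}
An AI system (Claude) produced the new arguments and the text of this manuscript.

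\end{document}
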